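\documentclass[10pt,a4paper]{article}
\usepackage{a4wide}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{ques}{Question}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\norm}[1]{\|#1\|}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\RF}{RF}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\lcm}{lcm}

\title{Residual Finiteness Growth in Virtually Abelian Groups\\ via the Capelli Identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

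\begin{document}
\maketitle

\begin{abstract}
A group is residually finite if each of its non-trivial elements survives in a finite quotient. For a finitely generated group $G$, the residual finiteness growth $\RF_G(r)$ measures how large these quotients must be for the elements of word norm at most $r$. Der\'e and Matthys proved that a virtually abelian group satisfies $\RF_G \approx \log^k$, where $k$ is the largest dimension of a complex irreducible constituent of the action on a free abelian normal subgroup of finite index.

We give a short proof of their theorem. The number $k$ is determined by the Capelli identities that hold in the ring of integer matrices spanned by the action. Both bounds follow from this description, using only textbook algebra and two classical estimates on primes.
\end{abstract}

\section{Introduction}

Every non-trivial element $g$ of a residually finite group $G$ lies outside some normal subgroup of finite index. For finitely generated $G$, Bou-Rabee \cite{BR} proposed to compare the smallest such index with the word norm of $g$, which leads to the residual finiteness growth $\RF_G$. He showed that $\RF_\Z \approx \log$. By a theorem of Bou-Rabee and McReynolds \cite{BM}, a finitely generated linear group has at most polylogarithmic residual finiteness growth precisely when it is virtually nilpotent.

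The exact growth of virtually abelian groups was found by Der\'e and Matthys. A finitely generated virtually abelian group $G$ has a normal subgroup $K \cong \Z^m$ with finite quotient $H = G/K$. For any such $K$, conjugation defines a representation $\varphi: H \to \GL(m,\Z)$.

\begin{thm}[{\cite[Theorem 1.2]{DM}}] \label{thm_main}
Let $G$ and $\varphi$ be as above. Let $0 \leq k \leq m$ be the largest dimension of an irreducible subrepresentation of $\varphi$ over $\C$, with $k = 0$ if $m = 0$. Then $\RF_G \approx \log^k$.
\end{thm}

The harder half of the proof in \cite{DM} is the lower bound. It reduces to $\Q$-irreducible representations, uses the Jordan--Zassenhaus theorem to replace invariant subgroups by images of matrices commuting with $\varphi$, and analyzes those matrices by Galois descent and the Smith normal form. The upper bound quotes a theorem on splitting fields and a comparison of ordinary and modular characters. Der\'e, Matthys and Vandeputte \cite{DMV} have since extended the theorem to virtually nilpotent groups. Their lower bound uses the Lefschetz and Ax--Kochen principles, and their upper bound comes from \cite{DMminimax}, which uses Chebotarev's density theorem.

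The proof given here needs none of these tools. Let $R$ be the ring of integer matrices spanned by $\varphi(H)$. The Capelli polynomial $c_d$ vanishes on $\ell \times \ell$ matrices exactly when $\ell < d$, in every characteristic. It follows that $c_{k+1}$ vanishes on $R$, while $c_k$ takes a non-zero value $a \in R$. The first fact bounds the simple quotients of $K$ and gives the upper bound. For the lower bound, consider a quotient module of $K$ of order at most $s^k$. Its $p$-part for $p > s$ has fewer than $k$ generators, so it is killed by $a$. Its $p$-parts for $p \leq s$ are all killed by one integer $L$ with $\log L = O(s)$. Hence no such quotient detects a vector in the image of $La$.

Several ingredients are borrowed. The plan of the upper bound, which is to reduce modulo a small prime $p \equiv 1 \bmod |H|$ and project to an irreducible summand, is that of \cite{DM}. The trace argument in Lemma \ref{lem_simple} is standard in modular representation theory. The integer $L$ is a variant of the number $\lcm(1,\dots,s)$ used in \cite{BR,DM}. Lemma \ref{lem_capelli} is classical, and the use of Capelli polynomials in ring theory is due to Razmyslov; see \cite{AGPR} for this theory. Bounding the degrees of representations by polynomial identities goes back to Kaplansky \cite{Kap}, and group laws are a known source of lower bounds for $\RF_G$, see \cite{BT}. What is new, to our knowledge, is the use of a ring identity to prove Theorem \ref{thm_main}, and in particular the argument of Section \ref{sec_lower}.

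Sections \ref{sec_rf} and \ref{sec_capelli} fix notation and describe $k$ by identities. They also state the results that we quote, in Theorems \ref{thm_primes} and \ref{thm_algebra}. Sections \ref{sec_upper} and \ref{sec_lower} prove the two bounds. Sections \ref{sec_applic} and \ref{sec_open} contain complements which the proof does not use.

\section{Residual finiteness growth} \label{sec_rf}

Let $G$ be a residually finite group with a finite generating set $S = S^{-1}$ and word norm $\norm{\cdot}_G$.

\begin{df}
For $e_G \neq g \in G$ and $r \geq 1$, put
\begin{align*}
D_G(g) &= \min\{[G:N] \mid N \lhd G,\ g \notin N\},\\
\RF_G(r) &= \max\{D_G(g) \mid 0 < \norm{g}_G \leq r\},
\end{align*}
with $\RF_G = 1$ if $G$ is trivial.
\end{df}

For non-decreasing functions $f_1, f_2: [1,\infty) \to [1,\infty)$, we write $f_1 \preceq f_2$ if there is $C \geq 1$ with $f_1(r) \leq Cf_2(Cr)$ for all $r$. It is enough to check this for large $r$. We write $f_1 \approx f_2$ if also $f_2 \preceq f_1$, and $\log^k$ stands for the function $\max\{1,\log r\}^k$.

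We use Chebyshev's upper bound and a weak form of the prime number theorem in arithmetic progressions, see \cite{Dav}.

\begin{thm} \label{thm_primes}
Fix $n \geq 1$. Let $\pi(x)$ be the number of primes $p \leq x$, and let $\theta_n(x)$ be the sum of $\log p$ over the primes $p \leq x$ with $p \equiv 1 \bmod n$. There are $\alpha, \beta > 0$ such that, for all large $x$,
$$\pi(x) \leq \frac{\alpha x}{\log x} \qquad \text{and} \qquad \theta_n(x) \geq \beta x.$$
\end{thm}

\section{Virtually abelian groups and the Capelli identity} \label{sec_capelli}

In Sections \ref{sec_capelli} to \ref{sec_lower}, we take $G$, $K$, $H$, $\varphi$ and $k$ as in Theorem \ref{thm_main} and put $n = |H|$. We assume that $m \geq 1$, so $k \geq 1$, and we write $K = \Z^m$ additively. Let
$$R = \operatorname{span}_\Z \varphi(H) \subset \Mat_m(\Z).$$
This is a ring, and a subgroup of $K$ is normal in $G$ if and only if it is an $R$-submodule.

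From algebra we need Maschke's theorem, Schur's lemma with the density theorem, and Wedderburn's theorem on finite division rings, in the following form. See for instance \cite{Lam}.

\begin{thm} \label{thm_algebra}
Let $V$ be a finite-dimensional representation of a group $\Gamma$ over a field $\F$.
\begin{enumerate}
\item[(i)] If $\Gamma$ is finite and $|\Gamma| \neq 0$ in $\F$, then $V$ is a direct sum of irreducible subrepresentations.
\item[(ii)] If $V$ is irreducible, then $E = \End_{\F\Gamma}(V)$ is a division ring, and the $\F$-span of the image of $\Gamma$ is $\End_E(V)$. If $\F = \C$, then $E = \C$. If $\F$ is finite, then $E$ is a field.
\end{enumerate}
\end{thm}

\begin{df}
Let $d \geq 1$ and $t = d^2$. We denote by $c_d$ the Capelli polynomial
$$c_d(x_1,\dots,x_t;y_0,\dots,y_t) = \sum_{\sigma \in \operatorname{Sym}(t)} \sgn(\sigma)\, y_0\, x_{\sigma(1)}\, y_1\, x_{\sigma(2)} \cdots y_{t-1}\, x_{\sigma(t)}\, y_t$$
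in non-commuting variables. It \emph{vanishes} on a ring if all its values on that ring are zero.
\end{df}

The polynomial $c_d$ is linear in each variable. Its terms cancel in pairs when two of the $x_i$ are equal. The vanishing of $c_d$ passes to subrings, quotient rings and direct products.

\begin{lemma} \label{lem_capelli}
Let $A$ be a non-zero commutative ring and $\ell \geq 0$. Then $c_d$ vanishes on $\Mat_\ell(A)$ if and only if $\ell < d$.
\end{lemma}

\begin{proof}
Suppose $\ell < d$. By linearity we may take the $x_i$ to be matrix units $u_{i,j}$. There are only $\ell^2 < t$ of these, so two of the $x_i$ are equal and the value is zero.

Suppose $\ell \geq d$. List the elements of $\{1,\dots,d\}^2$ as $(i_1,j_1),\dots,(i_t,j_t)$ and put $j_0 = i_{t+1} = 1$. Take $x_q = u_{i_q,j_q}$ and $y_q = u_{j_q,i_{q+1}}$. Then $y_{q-1}x_{\sigma(q)}y_q = 0$ unless $\sigma(q) = q$. Only the identity permutation contributes, and the value is $u_{1,1} \neq 0$.
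\end{proof}

The next statement is all that we will use about the number $k$.

\begin{prop} \label{prop_k}
The polynomial $c_d$ vanishes on $R$ if and only if $d > k$.
\end{prop}

\begin{proof}
By linearity, we may replace $R$ by its complex span $R_\C \subset \Mat_m(\C)$. Write $\C^m$ as a direct sum of irreducible subrepresentations $W_i$. Then $R_\C$ embeds in $\prod_i \End_\C(W_i)$, and it maps onto every factor by Theorem \ref{thm_algebra}(ii). So $c_d$ vanishes on $R_\C$ if and only if it vanishes on every $\End_\C(W_i)$. By Lemma \ref{lem_capelli}, this means that $d > \dim W_i$ for all $i$.
\end{proof}

\section{Proof of the upper bound} \label{sec_upper}

In this section we use that $c_{k+1}$ vanishes on $R$.

\begin{thm} \label{thm_upper}
We have $\RF_G \preceq \log^k$.
\end{thm}

The finite quotients come from the following lemma.

\begin{lemma} \label{lem_simple}
Let $p \equiv 1 \bmod n$ be a prime and $V$ an irreducible subrepresentation of $K/pK$. Then $|V| \leq p^k$.
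\end{lemma}

\begin{proof}
By Theorem \ref{thm_algebra}(ii), the ring $R$ maps onto $\End_E(V) \cong \Mat_\ell(E)$, where $E \supset \F_p$ is a field and $\ell = \dim_E V \geq 1$. Hence $c_{k+1}$ vanishes on $\Mat_\ell(E)$, and $\ell \leq k$ by Lemma \ref{lem_capelli}.

The eigenvalues of an element of $H$ on $V$ are roots of $X^n - 1$, which splits over $\F_p$ because $n \mid p-1$. So its trace over $E$ lies in $\F_p$. The image of $H$ generates $\Mat_\ell(E)$ additively, so every matrix in $\Mat_\ell(E)$ has its trace in $\F_p$. This forces $E = \F_p$, and thus $|V| = p^\ell \leq p^k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_upper}]
Let $r$ be large and $0 < \norm{g}_G \leq r$. If $g \notin K$, then $D_G(g) \leq n$, so assume that $g \in K$.

We first bound the coordinates of $g$. Fix a set $T \ni e_G$ of coset representatives of $K$. Write $g = s_1 \cdots s_j$ with $s_i \in S$ and $j \leq r$, and let $t_i \in T$ represent $Ks_1 \cdots s_i$, so that $t_0 = t_j = e_G$. Then $g$ is the product of the $j$ elements $t_{i-1}s_it_i^{-1}$, which lie in the finite set $K \cap TST^{-1}$. So the coordinates of $g$ are at most $Cr$ in absolute value, with $C$ independent of $g$ and $r$.

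By Theorem \ref{thm_primes}, the primes $p \equiv 1 \bmod n$ with $p \leq (2/\beta)\log r$ have product at least $r^2 > Cr$. They cannot all divide a given non-zero coordinate of $g$, so $g \notin pK$ for one of them. As $p \nmid n$, the space $K/pK$ is a direct sum of irreducible subrepresentations, and $g$ has a non-zero component in some summand $V$. The kernel of the projection $K \to V$ is normal in $G$ and does not contain $g$. Lemma \ref{lem_simple} gives
\[D_G(g) \leq n|V| \leq np^k \leq n(2/\beta)^k \log^k r. \qedhere\]
\end{proof}

\section{Proof of the lower bound} \label{sec_lower}

We now use that $c_k$ does not vanish on $R$. Fix a non-zero value $a \in R$ of $c_k$, and a non-zero vector $v \in aK$.

\begin{lemma} \label{lem_kill}
Let $M$ be an $R$-module that is generated by $\ell < k$ elements as an abelian group. Then $aM = 0$.
\end{lemma}

\begin{proof}
Choose a surjective homomorphism $\psi: \Z^\ell \to M$. Since $\Z^\ell$ is free, each $b \in R$ lifts to a matrix $\tilde b \in \Mat_\ell(\Z)$ with $b \circ \psi = \psi \circ \tilde b$. Sums and products of lifts are lifts of the corresponding sums and products. Writing $a = c_k(b_1, b_2, \dots)$ with $b_i \in R$, we get $a \circ \psi = \psi \circ c_k(\tilde b_1, \tilde b_2, \dots)$. This is zero by Lemma \ref{lem_capelli}.
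\end{proof}

\begin{thm} \label{thm_lower}
We have $\RF_G \succeq \log^k$.
\end{thm}

\begin{proof}
Let $r$ be large and put $s = (\log r)/(2k\alpha)$. For each prime $p \leq s$, take the largest power of $p$ not exceeding $s^k$, and let $L$ be the product of these powers. By Theorem \ref{thm_primes},
$$L \leq s^{k\pi(s)} \leq \exp(k\alpha s) = \sqrt r.$$
Hence $0 < \norm{Lv}_G \leq \sqrt r\, \norm{v}_G \leq r$.

Let $N \lhd G$ have index at most $s^k$. The $R$-module $M = K/(K \cap N)$ has order at most $s^k$. It is the direct sum of its Sylow subgroups $M_p$, and these are submodules.
\begin{itemize}
\item If $p \leq s$, then $|M_p|$ divides $L$, so $LM_p = 0$.
\item If $p > s$, then $|M_p| \leq s^k < p^k$. So $M_p$ is generated by fewer than $k$ elements, and $aM_p = 0$ by Lemma \ref{lem_kill}.
\end{itemize}
Thus $LaM = 0$, which gives $Lv \in LaK \subset N$. Since this holds for every such $N$,
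\[\RF_G(r) \geq D_G(Lv) > s^k = (2k\alpha)^{-k}\log^k r. \qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main}]
If $m = 0$, then $G$ is finite and $1 \leq \RF_G \leq |G|$, so $\RF_G \approx \log^0$. If $m \geq 1$, combine Theorems \ref{thm_upper} and \ref{thm_lower}.
\end{proof}

\section{Applications and examples} \label{sec_applic}

The lower bound does not require $K$ to have finite index.

\begin{cor}
Let $G$ be a finitely generated residually finite group with a normal subgroup $K \cong \Z^m$. If the conjugation representation of $G$ on $K \otimes \C$ has a composition factor of dimension $k \geq 1$, then $\RF_G \succeq \log^k$.
\end{cor}

\begin{proof}
Let $R$ be the $\Z$-span of the image of $G$ in $\GL(m,\Z)$. Its complex span maps onto $\Mat_k(\C)$ by Theorem \ref{thm_algebra}(ii), so $c_k$ does not vanish on $R$. Section \ref{sec_lower} now applies without change.
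\end{proof}

For $k = 2$, the commutator $xy - yx$ can take the place of $c_2$, and Lemma \ref{lem_kill} becomes very concrete.

\begin{ex}
Let the dihedral group of order $8$ act on $K = \Z^2$ through
$$b_1 = \begin{pmatrix} 0 & -1 \\ 1 & 0 \end{pmatrix}, \quad b_2 = \begin{pmatrix} 1 & 0 \\ 0 & -1 \end{pmatrix}, \qquad \text{so that} \qquad a = b_1b_2 - b_2b_1 = \begin{pmatrix} 0 & 2 \\ 2 & 0 \end{pmatrix}.$$
Endomorphisms of a cyclic group commute, so $v = (2,0)$ dies in every quotient module of $K$ that is cyclic as a group. The vector $(1,0)$ does not, as the map $(x,y) \mapsto x + y \bmod 2$ shows. Choosing $v$ in $aK$ thus takes care of the prime $2$, at which the representation becomes reducible.
\end{ex}

The last example shows that the estimate for $\theta_n$ in Theorem \ref{thm_primes}, which is also used in \cite{DM}, is implicit in any proof of Theorem \ref{thm_main}, already for $k = 1$.

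\begin{ex}
Let $\zeta$ be a primitive $n$-th root of unity, $K = \Z[\zeta]$ and $G = K \rtimes \langle \zeta \rangle$, so that $k = 1$. Let $x \geq n^2$ be large and $M$ a quotient module of $K$ of order at most $x$. If $|M_p| = p$, then the $n$-th cyclotomic polynomial has a root in $\F_p$, so $p \mid n$ or $p \equiv 1 \bmod n$. Hence each prime divisor of $|M|$ is at most $\sqrt x$ or congruent to $1$ modulo $n$. Let $L$ be the product, over all primes of these two kinds, of their largest powers not exceeding $x$. The element $L \in K$ then lies in every normal subgroup of index at most $x$, and its norm is $O(L)$. So $\RF_G \preceq \log$ implies, for some constant $C$, that
$$x \leq C \log L \leq C\big(\theta_n(x) + \sqrt x \log x\big).$$
Therefore $\theta_n(x) \geq x/(2C)$ for large $x$.
\end{ex}

\section{Open questions} \label{sec_open}

For virtually nilpotent groups, the exponent found in \cite{DMV} depends on a complex Lie algebra as well as on the action of a finite group. Dimensions of composition factors no longer determine it. For the Heisenberg group, all composition factors of the adjoint representation are one-dimensional, whereas the growth is $\log^3$ by \cite{BR}.

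\begin{ques}
Can the lower bound of \cite{DMV} be derived from explicit identities of the Lie ring with its group action, in place of the transfer principles from logic?
\end{ques}

\end{document}
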